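\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\hG}{{\hat G}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\tr}{{\operatorname{tr}}}
\let\eps=\epsilon
\let\la=\lambda
\let\si=\sigma

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Projective modules of classical groups]
{The size of projective indecomposable modules of finite classical groups}
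\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite simple group of Lie type and $p$ a non-defining prime. We
prove that, as the $p$-rank of $G$ grows, every projective indecomposable module
in characteristic $p$ has dimension $|G|^{1/2+o(1)}$. All of them are summands
of one explicit projective permutation module, whose dimension is again
$|G|^{1/2+o(1)}$. For classical groups of growing rank, the Cartan invariants
and decomposition numbers at all non-defining primes are at most $|G|^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}   \label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $G$ a
finite group. The most accessible projective $kG$-modules are the permutation
modules on $p'$-subgroups. Malle and Robinson \cite{MR} asked when such a module
is indecomposable, and found that for simple groups of Lie type in non-defining
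characteristic this seldom happens. That leaves the question of how large the
projective indecomposable modules (PIMs) really are, and how closely permutation
modules can approximate them. The answer cannot be read off from decomposition
matrices, since these are unknown in large rank.

We answer both questions asymptotically, for all PIMs at once. In the first three
statements $G$ is a finite simple classical group over $\FF_q$ whose natural
module has dimension $n$, and $r\ne p$ is the characteristic of $\FF_q$. So
$|G|_r$ is the degree of the Steinberg character, and $|G|_r^2=|G|\,q^{O(n)}$.
We write $e$ for the order of $q$ modulo~$p$. The constant $c$, like all implied
constants in this paper, is absolute.

\begin{thmA}   \label{thm:main}
 Every projective indecomposable $kG$-module $P$ satisfies
 $$|G|_r\,q^{-cn\sqrt{en}}\ \le\ \dim P\ \le\ |G|_r\,q^{cn\sqrt n}.$$
 The lower bound even holds for the degree of some ordinary irreducible
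 constituent of the character of $P$.
\end{thmA}

The upper bound comes from a permutation module that does not depend on $p$.

\begin{thmA}   \label{thm:perm}
 A Sylow $r$-subgroup of $G$ has a subgroup $H$ of index at most
 $q^{12n\sqrt n}$ which fixes a non-zero vector in every non-zero $kG$-module,
 for every $p\ne r$. Thus every PIM of $G$ is a direct summand of the projective
 permutation module $\Ind_H^G(k)$.
\end{thmA}

The group $H$ consists essentially of the unitriangular matrices in $G$ whose
first $6\sqrt n$ superdiagonals vanish.

\begin{corA}   \label{cor:cartan}
 The sum of all Cartan invariants of $kG$ is at most $q^{cn\sqrt n}$. The same
 bound holds for the number of composition factors in the reduction modulo $p$
 of any $\chi\in\Irr(G)$.
\end{corA}

\begin{corA}   \label{cor:half}
 Let $G$ be any finite simple group of Lie type, and $p$ a non-defining prime
 for which $G$ has $p$-rank $w\ge1$. Then every PIM $P$ of $kG$ satisfies
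 $$\frac{\log\dim P}{\log|G|}=\frac12+O\big(w^{-1/2}\big).$$
\end{corA}

There is no restriction on $q$ or on $p\ne r$. In particular bad primes are
allowed in both roles. The error term in the lower bound of
Theorem~\ref{thm:main} has the right order, see Example~\ref{ex:sharp}.

The classical lower bound for $\dim P$ is Dickson's $|G|_p$, which here is only
$q^{O(n)}$. The cases of equality were found by Malle and Weigel \cite{MW},
Zalesski \cite{Za}, and Malle and Zalesski \cite{MZ}. The closest earlier work to
Theorem~\ref{thm:perm} is by Dudas and Malle \cite{DM}. When $r$ is a good prime
they construct a progenerator from generalised Gelfand--Graev representations,
and for such $r$ an upper bound like ours can also be extracted from their
result. Our proof of Theorem~\ref{thm:perm} uses only linear algebra and covers
the symplectic and orthogonal groups with $q$ even. It optimises over real
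gradings, an idea taken from the work of Moy and Prasad on $p$-adic groups
\cite{MP}. The outcome resembles M{\oe}glin's description of wave front sets
\cite{Mo}. The lower bound combines an orbit count in the manner of Landazuri and
Seitz \cite{LS} with results of Zelevinsky, Kawanaka and Lusztig on ordinary
characters.

Section~\ref{sec:prelim} reduces both bounds to questions on general linear
groups and on cuspidal modules. These are treated in Sections~\ref{sec:lin}
and~\ref{sec:cusp}, and the results are assembled in Section~\ref{sec:proofs}.
Section~\ref{sec:other} discusses their limits.

\section{General considerations}   \label{sec:prelim}

Put $\FF=\FF_{q^2}$ in the unitary case and $\FF=\FF_q$ otherwise. Let $V$ be an
$n$-dimensional $\FF$-space. It carries either no form (the \emph{linear case}),
or a non-degenerate hermitian or alternating form $(\,,)$, or a quadratic form
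with non-degenerate polarisation $(\,,)$. Odd-dimensional orthogonal groups in
characteristic~2 are viewed as symplectic groups. Let $\hG$ be the full isometry
group of $V$, and $U$ the unipotent radical of a Borel subgroup. Then
$G=\Omega/Z(\Omega)$ for $\Omega=[\hG,\hG]$. Theorems~\ref{thm:main}
and~\ref{thm:perm} are trivial for $n\le6$, with $H=1$. For $n\ge7$ we have
$|\hG:\Omega|\le q+1$, and $U$ maps isomorphically onto a Sylow $r$-subgroup
of~$G$.

Let $K$ be either $k$ or $\CC$. Fix a non-trivial character
$\psi:(\FF,+)\to K^\times$ which factors through the trace to $\FF_r$, so that it
is invariant under field automorphisms.

For a totally singular subspace $W$, let $R(W)$ be the group of isometries that
stabilise $W$ and act trivially on $W$, $W^\perp/W$ and $V/W^\perp$. The
stabiliser of $W$ is $R(W)\rtimes(\GL(W)\times\hG_W)$, where $\hG_W$ is the
isometry group of $W^\perp/W$. Outside the linear case, we call a $K\hG$-module
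$M$ \emph{cuspidal} if $M^{R(W)}=0$ for all totally singular $W\ne0$. In the
linear case we always take $W=V$ and $R(W)=\hG_W=1$.

\begin{lem}   \label{lem:HC}
 Let $M\ne0$ be a $K\hG$-module and let $W$ be maximal subject to
 $M^{R(W)}\ne0$. Then $M^{R(W)}$ is a cuspidal $K\hG_W$-module.
\end{lem}

\begin{proof}
If $W'>W$ is totally singular, then $R(W')\le R(W)\rtimes R(W'/W)$. So any vector
of $M^{R(W)}$ fixed by $R(W'/W)$ lies in $M^{R(W')}=0$.
\end{proof}

Choose a basis $v_1,\ldots,v_m$ of $W$, and let $U_m\le\GL(W)$ be the upper
unitriangular group. For a composition $\si$ of $m$, with $\ell(\si)$ parts, set
$$\psi_\si(u)=\psi\Big(\sum_i u_{i,i+1}\Big)\qquad(u\in U_m),$$
where $i$ runs over the indices that are not partial sums of $\si$. We inflate
$\psi_\si$ to $Q:=R(W)U_m$ and write $M_\si$ for the $\psi_\si$-eigenspace of $Q$
on $M$. It is a $\hG_W$-submodule of $M^{R(W)}$. Part~(a) of the next lemma is
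well known.

\begin{lem}   \label{lem:orbit}
 Let $M$ be a $K\hG$-module.
 \begin{enumerate}
  \item[\rm(a)] If $M^{R(W)}\ne0$, then $M_\si\ne0$ for some $\si$.
  \item[\rm(b)] For every $\si$ we have
   $\dim M\ge q^{-2n\ell(\si)}\,|Q|\,\dim M_\si$.
 \end{enumerate}
\end{lem}

\begin{proof}
Complete the $v_i$ to mutually orthogonal hyperbolic pairs $v_i,v_i'$, and let
$V^i$ be the orthogonal complement of the first $i$ pairs. In the linear case
put $V^i=\langle v_{i+1},\ldots,v_n\rangle$. Let $G_i$ be the isometry group of
$V^i$, and $Q_i$ the unipotent radical of the stabiliser of $\langle v_i\rangle$
in $G_{i-1}$. Then $Q=Q_1\cdots Q_m$, $|Q|=\prod|Q_i|$ and $|Q_i|\le q^{2n}$.

For $g\in Q_i$ and $y\in V^i$ write $gy=y+c_g(y)v_i$. The map $g\mapsto c_g$ is a
$G_i$-equivariant homomorphism of $Q_i$ onto the dual space of $V^i$. So the
linear characters $\theta_y:g\mapsto\psi(c_g(y))$ of $Q_i$ are pairwise distinct,
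and $G_i$ permutes them as it permutes the vectors $y$. The restriction of
$\psi_\si$ to $Q_i$ is trivial if $i$ is a partial sum of $\si$, and is
$\theta_{v_{i+1}}$ otherwise.

Let $M_i$ be the $\psi_\si$-eigenspace of $Q_1\cdots Q_i$, with $M_0=M$. The
group $Q_iG_i$ normalises $Q_1,\ldots,Q_{i-1}$ and fixes $v_1,\ldots,v_i$. Hence
it stabilises $M_{i-1}$.

For (a), replace $\hG$ by $\GL(W)$ and $M$ by $M^{R(W)}$. Then $Q_i$ is Abelian
and $G_i$ is transitive on its non-trivial characters. So if $M_{i-1}\ne0$, one
of the two possible choices for $\psi_\si$ on $Q_i$ gives $M_i\ne0$.

For (b), suppose that $i$ is not a partial sum of $\si$. The unipotent radical
opposite to $Q_{i+1}$ in $G_i$ meets the stabiliser of $v_{i+1}$ trivially. Hence
$\theta_{v_{i+1}}$ has at least $|Q_{i+1}|$ conjugates under $G_i$, and
$\dim M_{i-1}\ge|Q_{i+1}|\dim M_i$. Multiplying these inequalities we collect all
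but $\ell(\si)$ of the factors $|Q_1|,\ldots,|Q_m|$.
\end{proof}

\section{The general linear groups}   \label{sec:lin}

To make use of Lemma~\ref{lem:orbit}(b) we need $\si$ to have few parts. Here
$K=\CC$, and we put $t=\max(e,3)$.

\begin{prop}   \label{prop:GL}
 Let $M\ne0$ be a $\CC\GL_m(\FF)$-module whose character vanishes on all elements
 with non-scalar $p$-part. Then $M_\nu\ne0$ for some partition $\nu$ of $m$ in
 which each part occurs fewer than $t$ times. In particular
 $\ell(\nu)\le\sqrt{2tm}$.
\end{prop}

The degenerate Gelfand--Graev character
$\Delta_\si=\Ind_{U_m}^{\GL_m(\FF)}(\psi_\si)$ is Harish-Chandra induced from the
Gelfand--Graev character of a Levi subgroup, so it does not depend on the order
of the parts of $\si$. We use two known facts, in which $\unlhd$ is the dominance
order on partitions.
\begin{enumerate}
 \item[(Z)] For each $\chi\in\Irr(\GL_m(\FF))$ there is a partition $\nu(\chi)$
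  with $\langle\Delta_{\nu(\chi)},\chi\rangle=1$, such that
  $\langle\Delta_\si,\chi\rangle=0$ unless $\si\unlhd\nu(\chi)$. See
  \cite[\S12]{Ze}.
 \item[(K)] Let $m=at$. Let $R$ be the block unitriangular group with $a$
  diagonal blocks of size $t$. For $u\in R$ put $\eta(u)=\psi(\sum_i\tr\,u_i)$,
  where $u_1,\ldots,u_{a-1}$ are the blocks of $u$ just above the diagonal. Then
  $\Ind_R^{\GL_m(\FF)}(\eta)-\Delta_{(a^t)}$ is a linear combination of the
  $\Delta_\si$ with $\si\rhd(a^t)$.
\end{enumerate}
The induced character in (K) is Kawanaka's generalised Gelfand--Graev character
$\Gamma_{(a^t)}$ \cite{Ka}. The multiplicities of the unipotent characters in
$\Gamma_\si$ are the Kostka--Foulkes numbers $K_{\la\si}(|\FF|)$, see \cite{AT},
and those in $\Delta_\si$ are the Kostka numbers $K_{\la\si}(1)$, see
\cite[Thm~12.1]{Ze}. Both matrices are unitriangular for $\unlhd$. Since the
$\Delta_\si$ therefore form a basis of the unipotently supported class functions,
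this gives~(K).

\begin{proof}[Proof of Proposition~\ref{prop:GL}]
Let $\nu$ be the lexicographically largest partition with $M_\nu\ne0$. Suppose
that $\nu=(\alpha,a^t,\beta)$. Take the Harish-Chandra restriction of $M$ to
$\GL_{|\alpha|}(\FF)\times\GL_{at}(\FF)\times\GL_{|\beta|}(\FF)$, and let $M'$ be
its eigenspace for the character $\psi_\alpha\times\psi_\beta$ of
$U_{|\alpha|}\times U_{|\beta|}$. This is a $\GL_{at}(\FF)$-module, and
$M'_\si=M_{(\alpha,\si,\beta)}$ for each partition $\si$ of $at$. So
$M'_{(a^t)}\ne0$. If $\si_1>a$, then reordering $(\alpha,\si,\beta)$ gives a
partition lexicographically larger than $\nu$, and hence $M'_\si=0$.

Let $\chi$ be an irreducible constituent of $M'$. By (Z), all parts of
$\nu(\chi)$ are at most $a$, that is, $\nu(\chi)\unlhd(a^t)$. Then (Z) and (K)
yield
$$\langle\Ind_R^{\GL_{at}(\FF)}(\eta),\chi\rangle
  =\langle\Delta_{(a^t)},\chi\rangle\le1,$$
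and the value~1 occurs for some $\chi$. The group $\GL_t(\FF)$, embedded
diagonally in the $a$ blocks, normalises $R$ and fixes $\eta$. It therefore acts
on the $\eta$-eigenspace $M''\ne0$ of $M'$ as a sum of linear characters. As
$t\ge3$, the subgroup $\SL_t(\FF)$ acts trivially on~$M''$.

Now $\SL_t(\FF)$ contains a non-scalar element $z$ of order $p$. If $p$ divides
$|\FF|-1$, take a matrix $\operatorname{diag}(\zeta,\zeta^{-1},1,\ldots,1)$.
Otherwise take any element of order $p$ in $\GL_e(\FF)\le\GL_t(\FF)$. The trace
of $z$ on $M''$ is $\dim M''>0$.

On the other hand, $M''$ is the eigenspace in $M$ of a linear character of a
subgroup $R'\le U_m$, and $R'$ acts trivially on the $t$-dimensional sections of
$\FF^m$ given by the $a$ blocks. The trace of $z$ on $M''$ is thus a linear
combination of values of the character of $M$ at elements $zu$ with $u\in R'$.
The $p$-part of $zu$ acts as $z$ on those sections, so it is not scalar. Hence
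the trace is zero, a contradiction.

Finally, the $j$th smallest part of $\nu$ is at least $j/t$, so
$m\ge\ell(\nu)^2/2t$.
\end{proof}

\section{Cuspidal modules}   \label{sec:cusp}

In this section $V$ carries a form, and $n$ is arbitrary.

\subsection{Fixed vectors}
A \emph{grading} $x$ is a decomposition $V=\bigoplus_{a\in\RR}V_a$ such that
$(V_a,V_b)=0$ for $a+b\ne0$ and $V_a$ is totally singular for $a\ne0$. Its
\emph{weights} are the $a$ with $V_a\ne0$. We put $d_a=\dim V_a$, so that
$d_a=d_{-a}$, and $\|x\|^2=\sum_aa^2d_a$. With the obvious meaning of $V_{\ge a}$
and $V_{>a}$, define $r$-subgroups
\begin{align*}
 U_x&=\{g\in\hG\mid (g-1)V_a\le V_{\ge a+1}\text{ for all }a\},\\
 U_x^+&=\{g\in\hG\mid (g-1)V_a\le V_{>a+1}\text{ for all }a\}.
\end{align*}
We say that $x$ is \emph{admissible} for a module $M$ if $U_x^+$ fixes a non-zero
vector of $M$. We say that $x$ is \emph{fine} if its weights lie in $\frac12\ZZ$
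and $d_a\le\sqrt{2n}$ for all $a$.

\begin{thm}   \label{thm:cusp}
 Every non-zero cuspidal $K\hG$-module $M$ has a fine admissible grading.
\end{thm}

We shall see that any admissible grading of largest norm is fine.

\begin{lem}   \label{lem:max}
 The norm $\|x\|$ attains a maximum on the gradings admissible for $M$.
\end{lem}

\begin{proof}
The grading $V=V_0$ is admissible. Let $x$ be admissible, and suppose that $b<a$
are consecutive weights with $a-b>1$. By symmetry we may assume $a+b\ge0$, and
then $b\ge0$ or $b=-a$. The subspace $W=V_{\ge a}$ is non-zero and totally
singular, with $W^\perp=V_{\ge-b}$. It follows that $R(W)\le U_x^+$, against
cuspidality. Thus all weights lie in $[-n,n]$.

There are finitely many decompositions of $V$ into hyperbolic pairs and an
anisotropic part. Every grading arises from one of them by giving the pairs
weights $\pm x_1,\ldots,\pm x_l$, with $(x_1,\ldots,x_l)\in\RR^l$. We have
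$U_x^+\le U_y^+$ for all $y\in\RR^l$ close to $x$. So the admissible points of
$\RR^l$ form a closed set, which is compact by the first paragraph.
\end{proof}

Fix an admissible $x$ of maximal norm. For $g\in U_x$ let $Y_g$ be the
homogeneous component of degree~1 of $g-1$. Then $g\mapsto Y_g$ is a homomorphism
with kernel $U_x^+$ into the additive group of endomorphisms of degree~1. Since
$g$ is an isometry we have $Y_g^*=-Y_g$, where $*$ denotes the adjoint.

The Abelian $r$-group $U_x/U_x^+$ has an eigenvector $f\ne0$ among the fixed
vectors of $U_x^+$. Its eigencharacter extends to the group of all endomorphisms
of degree~1. Hence there is an endomorphism $X$ of degree $-1$ with
$$gf=\psi(\tr(XY_g))\,f\qquad\text{for all }g\in U_x.$$
Set $N=X-X^*$. This has degree $-1$, and $N^*=-N$.

\begin{prop}   \label{prop:stable}
 Let $I=\bigoplus_aI_a\ne0$ be a graded totally singular subspace such that
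 $NI\le I$, and $(Xu,u)=0$ for all $u\in I_{1/2}$. Then $\sum_aa\dim I_a<0$.
\end{prop}

\begin{proof}
Choose a graded totally singular complement $I'$ to $I^\perp$, and put
$V'=(I+I')^\perp$. Then $V=I\oplus V'\oplus I'$. For $\eps>0$ let $y$ be the
grading obtained from $x$ by raising the weights on $I$ by $\eps$ and lowering
those on $I'$ by $\eps$. Then
$$\|y\|^2=\|x\|^2+4\eps\sum_aa\dim I_a+2\eps^2\dim I.$$
By the maximality of $\|x\|$ it is enough to show that $U_y^+$ fixes $f$ when
$\eps$ is small.

For small $\eps$, each $g\in U_y^+$ lies in $U_x$, and the only non-zero blocks
of $Y_g$ are the maps $V'\to I$, $I'\to V'$ and $I'\to I$. As $Y_g^*=-Y_g$, the
second is minus the adjoint of the first, and the third is skew-adjoint. Let
$u_1,\ldots,u_s$ be a homogeneous basis of $I$, and define
$E_{ij}(v)=(v,u_j)u_i$. The third block has the form $\sum c_{ij}E_{ij}$, and
$E_{ij}^*=\pm E_{ji}$. Let $Z$ be the sum of the first block and
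$\sum_{i<j}c_{ij}E_{ij}$. Then
$$Y_g=Z-Z^*+\sum_ic_{ii}E_{ii},\qquad ZV\le I,\qquad ZI=0.$$

If $c_{ii}\ne0$ then $E_{ii}$ has degree~1. So $u_i\in I_{1/2}$, and
$\tr(XE_{ii})=(Xu_i,u_i)=0$. Next, $\tr(XZ^*)$ equals $\tr(X^*Z)$, or its
conjugate in the unitary case. By our choice of $\psi$ this gives
$\psi(\tr(XY_g))=\psi(\tr(NZ))$. But $NZ$ maps $V$ into $I$ and vanishes on $I$,
so it has trace zero. Hence $gf=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Suppose that $x$ has a weight $a\notin\frac12\ZZ$. Then both
$\bigoplus_{b\in a+\ZZ}V_b$ and $\bigoplus_{b\in-a+\ZZ}V_b$ satisfy the
hypotheses of Proposition~\ref{prop:stable}. The two resulting sums are negatives
of each other, so they cannot both be negative. Thus the weights lie in
$\frac12\ZZ$.

We claim that
$$d_a\le d_{a+1}+2\qquad\text{for all }a\ge0.\eqno{(*)}$$
If this fails for $a$, then the kernel $L$ of $N^{2a+1}:V_a\to V_{-a-1}$ has
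dimension at least~3. For $v\in L$ put $u=N^{\lfloor a\rfloor}v$. This lies in
$V_0$ if $a\in\ZZ$, and in $V_{1/2}$ otherwise. We can choose $v\ne0$ so that $u$
is singular or zero in the first case, and $(Xu,u)=0$ in the second. Indeed, over
$\FF_q$ this amounts to one quadratic equation in at least three variables or, in
the unitary case, to at most two in at least six variables. So the
Chevalley--Warning theorem applies.

The subspace $I=\langle v,Nv,\ldots,N^{2a}v\rangle$ is graded and $N$-stable, and
it is spanned by singular vectors. The product $(N^iv,N^jv)$ vanishes unless
$i+j=2a$. When $i+j=2a$, it equals $\pm(u,u)=0$ in the first case, and
$$\pm(Nu,u)=\pm\big((Xu,u)-(u,Xu)\big)=0$$
in the second. So $I$ is totally singular. Also $I_{1/2}$ is zero in the first
case and is spanned by $u$ in the second. The weights of $I$ are
$a,a-1,\ldots,b$ for some $b\ge-a$, each with multiplicity one. Their sum is
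non-negative, contrary to Proposition~\ref{prop:stable}. This proves~$(*)$.

For $a\ge0$, counting $V_a$ and the spaces $V_{\pm(a+j)}$ with $j\ge1$ now gives
$$n\ge d_a+2\sum_{j\ge1}\max(d_a-2j,0)\ge d_a+\tfrac12d_a(d_a-2)=\tfrac12d_a^2.$$
Hence $x$ is fine.
\end{proof}

\subsection{Ordinary degrees}
The following estimate is a consequence of Lusztig's classification \cite{Lu}.

\begin{prop}   \label{prop:deg}
 Every non-zero cuspidal $\CC\hG$-module has dimension at least
 $|U|\,q^{-O(n\sqrt n)}$.
\end{prop}

\begin{proof}
Let $G_0\le\hG$ be the group of rational points of the identity component of the
algebraic isometry group, and $G_0^*$ its dual. The restriction of the module to
$G_0$ contains a cuspidal $\chi\in\Irr(G_0)$. Say $\chi$ lies in the Lusztig
series of $s\in G_0^*$, and let $C$ be the group of rational points of the
connected centraliser of $s$. It has index at most~2 in $C_{G_0^*}(s)$. Jordan
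decomposition preserves cuspidality, see \cite[Thms~2.6.22 and~3.2.22]{GM}.
Therefore
$$\chi(1)\ge\tfrac12\,|G_0^*:C|_{r'}\,\rho(1)$$
for some cuspidal unipotent character $\rho$ of $C$.

The components $C_i$ of $C$ are classical groups, of ranks $l_i$ over fields of
order $q_i=q^{f_i}$, where $\sum f_il_i\le n$. The degree $\rho(1)$ is a product
of degrees of cuspidal unipotent characters of the $C_i$. By
\cite[\S13.7]{Ca}, the $i$th of these has the form $q_i^{a}\,|C_i|_{r'}/D$ with
$a\ge0$. Here $D$ is a product of $O(l_i)$ factors $q_i^h+1$ with
$0\le h=O(\sqrt{l_i})$. The central torus of $C$ has order $q^{O(n)}$, and
$\sum f_il_i^{3/2}\le n^{3/2}$. So $\rho(1)\ge|C|_{r'}\,q^{-O(n\sqrt n)}$. The
claim follows because $|G_0^*|_{r'}=|G_0|_{r'}\ge|U|$.
\end{proof}

\section{The simple classical groups}   \label{sec:proofs}

From now on $n\ge7$.

\subsection{The permutation module}
In the linear case a grading is any decomposition $V=\bigoplus V_a$, and the
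other definitions of Section~\ref{sec:cusp} are unchanged.

\begin{prop}   \label{prop:fine}
 Every non-zero $k\hG$-module $M$ has a fine admissible grading.
\end{prop}

\begin{proof}
Take $W$ as in Lemma~\ref{lem:HC} and $\si$ as in Lemma~\ref{lem:orbit}(a). Then
$M_\si$ is a non-zero cuspidal $k\hG_W$-module. By Theorem~\ref{thm:cusp} it has
a fine admissible grading $x'$ of $V^m\cong W^\perp/W$. (In the linear case
$V^m=0$.) Extend $x'$ to a grading $x$ of $V$ by giving $v_i$ weight $B-i$ and
$v_i'$ weight $i-B$, for a large integer $B$. Then $x$ is fine. The group $U_x^+$
stabilises $W$. Its image in $\hG_W$ lies in $U_{x'}^+$. Its image in $\GL(W)$
consists of unitriangular matrices with zero superdiagonal, on which $\psi_\si$
is trivial. Hence $U_x^+$ fixes every vector of $M_\si$ that is fixed by
$U_{x'}^+$.
\end{proof}

We can now define $H$. In the linear case let $\cF$ be the complete flag fixed
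by~$U$. Otherwise let $\cF$ be a $U$-stable flag consisting of totally singular
subspaces of dimensions $0,1,\ldots,\lfloor(n-1)/2\rfloor$ together with their
perpendicular spaces. So $\cF$ has a member of each dimension, except possibly
$n/2$. Set
$$H=\{g\in\hG\mid(g-1)E\le E'\text{ for all }E'\le E\text{ in }\cF
  \text{ with }\dim E/E'\le6\sqrt n\}.$$
This is a subgroup of $U$, and it is normal in the stabiliser $\hG_\cF$ of $\cF$.

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Choose a basis adapted to $\cF$ in which $U$ is unitriangular. Then $H$ contains
all elements of $U$ whose first $\lfloor6\sqrt n\rfloor$ superdiagonals vanish.
Hence $|U:H|\le|\FF|^{6n\sqrt n}\le q^{12n\sqrt n}$.

Let $D\ne0$ be a $kG$-module, viewed as an $\Omega$-module. Let $x$ be a fine
grading admissible for $M=\Ind_\Omega^\hG(D)$. By Witt's theorem, after
conjugating $x$ in $\hG$ we may assume that every $V_{\ge a}$ of dimension other
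than $n/2$ belongs to $\cF$. As $x$ is fine,
$\dim V_{\ge a}/V_{>a+1}\le3\sqrt{2n}$. So for each $a$ there are $E,E'\in\cF$
with
$$E'\le V_{>a+1}\le V_{\ge a}\le E,\qquad\dim E/E'\le3\sqrt{2n}+2\le6\sqrt n.$$
This shows that $H\le U_x^+$, and so $M^H\ne0$.

The group $\hG_\cF$ contains elements of every determinant, spinor norm and
Dickson invariant occurring in $\hG$, so $\hG=\Omega\,\hG_\cF$. The restriction of
$M$ to $\Omega$ is therefore a direct sum of conjugates of $D$ by elements
normalising $H$. It follows that $D^H\ne0$. Finally, $\Ind_H^G(k)$ is projective
as $H$ is a $p'$-group. If $D$ is simple, its projective cover occurs there with
multiplicity $\dim D^H$, by Frobenius reciprocity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cartan}]
The sum of the Cartan invariants is the dimension of the endomorphism ring of the
direct sum of all PIMs. By Theorem~\ref{thm:perm} it is at most
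$$|H\backslash G/H|\le|U:H|^2\,|U\backslash G/U|.$$
By the Bruhat decomposition, $|U\backslash G/U|$ is the product of the orders of
a maximal torus and of the Weyl group. So it is at most
$(q+1)^n\,n!=q^{O(n\sqrt n)}$. For the second assertion note that
$\sum_\varphi d_{\chi\varphi}\le\sum_\varphi d_{\chi\varphi}^2
\le\sum_\varphi c_{\varphi\varphi}$.
\end{proof}

\subsection{The dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:perm} we have $\dim P\le|G:U|\,|U:H|$. Since
$|G:U|=|U|\,q^{O(n)}$, this is the upper bound.

Let $\Phi$ be the ordinary character of $P$, inflated to $\Omega$, and let $M$ be
a $\CC\hG$-module affording $\hat\Phi=\Ind_\Omega^\hG(\Phi)$. Characters of
projective modules vanish on $p$-singular elements. So $\hat\Phi$ vanishes on all
elements of $\hG$ with non-scalar $p$-part.

Take $W$ as in Lemma~\ref{lem:HC}. The trace of $g\in\GL(W)$ on $M^{R(W)}$ is the
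average of $\hat\Phi$ over $gR(W)$, and every element of this coset acts on $W$
as $g$ does. Hence Proposition~\ref{prop:GL} applies to $M^{R(W)}$. We obtain a
partition $\nu$ with $\ell(\nu)\le\sqrt{2tn}$ and $M_\nu\ne0$. (If $W=0$, take
the empty partition.)

Choose a simple submodule $S$ of $M$ with $S_\nu\ne0$. Then $S_\nu$ is a cuspidal
$\CC\hG_W$-module. The unipotent radical of a Borel subgroup of $\hG_W$ has order
$|U|/|Q|$. So Lemma~\ref{lem:orbit}(b) and Proposition~\ref{prop:deg} give
$$\dim S\ge q^{-2n\sqrt{2tn}}\,|Q|\cdot\frac{|U|}{|Q|}\,q^{-O(n\sqrt n)}
  \ge|U|\,q^{-O(n\sqrt{en})},$$
where we used $t\le3e$. The character of $S$ lies above an irreducible
constituent $\chi$ of $\Phi$, and $\chi(1)\ge\dim S/|\hG:\Omega|\ge\dim S/(q+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
For exceptional groups $w$ is bounded and there is nothing to prove. For
classical groups we claim that $w\le4n/e$. A $p$-subgroup of $\hG$ is monomial
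over $\overline\FF$, and $|n!|_p\le p^n$, so its elementary Abelian sections have
rank at most $2n$. This settles the case $e\le2$. If $e\ge3$ then $p$ does not
divide $|Z(\Omega)|$, so $w$ is at most the $p$-rank of $\GL_n(\FF)$, which is at
most $2n/e$.

Now $\log|G|$ has order $n^2\log q$, and $\log|G|_r=\frac12\log|G|+O(n\log q)$. By
Theorem~\ref{thm:main} the quotient in question is $\frac12+O(\sqrt{e/n})$, and
$e/n\le4/w$.
\end{proof}

\section{About sharpness and the other simple groups}   \label{sec:other}

\begin{exmp}   \label{ex:sharp}
 Let $e\ge2$, and let $\la$ be the partition with parts $(e-1)j$ for
 $1\le j\le s$. It is an $e$-core of size $n=(e-1)s(s+1)/2$. By the hook formula,
 the corresponding unipotent character of $G=\PSL_n(q)$ has $p$-defect zero and
 degree $|G|_r\,q^{-b+O(n)}$, where $b=\sum_i\binom{\la_i}2$. For large $s$ the
 number $b$ has the same order as $e^2s^3$, that is, as $n\sqrt{en}$. So the lower
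 bound in Theorem~\ref{thm:main} is best possible up to the value of~$c$.
\end{exmp}

In particular the dependence on $e$ cannot be removed. At the extreme $e=n$, the
projective cover of the trivial module of $\PSL_n(q)$ is the permutation module
of dimension $(q^n-1)/(q-1)$, see \cite{MR}. We do not know whether the exponent
$n\sqrt n$ in the upper bound can be lowered.

Corollary~\ref{cor:half} fails in the defining characteristic. For $q=2^f$ the
group $\SL_2(q)$ has 2-rank $f$, while the projective cover of its trivial module
in characteristic~2 has dimension $q(q-1)$, see \cite{MR}. This is about
$|G|^{2/3}$.

For alternating groups and fixed $p$ there is no analogue of
Theorem~\ref{thm:perm}, since the order of a $p'$-subgroup is at most exponential
in the degree. We have not been able to decide whether the projective cover of
the trivial module nevertheless has dimension $|G|^{1/2+o(1)}$ in that case.

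\end{document}
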